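\documentclass{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arctanh}{arctanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[On approximation of Jacobi polynomials...]{On approximation of Jacobi polynomials in the oscillatory and transition regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We approximate the Jacobi polynomials $P_k^{(\alpha,\beta)}(x)$ with explicit error terms that are uniform in the degree and in both parameters. For every $k$ and all real $\alpha,\beta$ for which there is an oscillatory region, a suitably weighted polynomial satisfies $g(x)=\cos\mathcal B(x)+r(x)$, with $|g|\le1$ and $|r|\le 1/(8d)+1/L^2$. Here $\mathcal B$ is an elementary phase, $L$ is its total variation, and $d$ is its variation from $x$ to the nearer turning point. An algebraic correction of the phase makes the error quadratic in $1/d$. The leading constants in these estimates are best possible. We also give an approximation by Bessel functions that holds through the turning points and up to $x=\pm1$. For all $\alpha,\beta\ge0$ its error, relative to the envelope, is at most $e^{7/(8k)}-1$, and the order $1/k$ is optimal.
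\end{abstract}

\maketitle

\noindent
{\bf Keywords:} orthogonal polynomials, Jacobi polynomials, ultraspherical polynomials, uniform approximation, error bounds

\section{Introduction}

Let $P_k^{(\alpha,\beta)}(x)$ be the Jacobi polynomial, normalized as in \cite{szego}, and put ${\bf P}_k^{(\alpha,\beta)}=h_k^{-1/2}P_k^{(\alpha,\beta)}$, where
$$h_k=\frac{2^{\alpha+\beta+1}\,\Gamma(k+\alpha+1)\,\Gamma(k+\beta+1)}{(2k+\alpha+\beta+1)\,k!\,\Gamma(k+\alpha+\beta+1)}\,.$$
For $\alpha,\beta>-1$ these are the orthonormal polynomials. Smaller parameters will also be allowed, and $h_k$ will be positive in all cases considered.

Krasikov \cite[Theorem 1]{kras} approximated the ultraspherical polynomials of even degree $k\ge2$, with $\alpha\ge-(2k+1)/4$, by a cosine with an explicit error term. His bound is of order one at the extreme zeros, and he raised the problems of treating the transition region and the general Jacobi case. We solve both problems here, and we also find the best constant in the elementary approximation.

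For fixed parameters, error bounds are given in \cite{FW,HLWW,nemesJ}. For growing parameters, there are Bessel and Whittaker approximations when one of $\alpha,\beta$ stays fixed \cite{dunster}, and Bessel approximations of Legendre functions when the ratio of the order to the degree stays away from one \cite{BD}. An Airy approximation near the largest zero is obtained in \cite{john}, and elementary expansions in \cite{GST}. Explicit WKB bounds for the associated Legendre polynomials appear in \cite{greil}, and uniform enclosures of the phase of Bessel functions in \cite{FLPS}. The recent proofs of the Erd\'elyi--Magnus--Nevai and Koornwinder--Kostenko--Teschl conjectures \cite{BL,Li} are uniform in $k,\alpha,\beta$, but give upper bounds and not approximations. We know of no earlier approximation on the whole interval whose error is $O(1/k)$ uniformly in both parameters.

We work with the parameters
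$$a=|\alpha|,\quad b=|\beta|,\quad N=k+\frac{\alpha+\beta+1}{2},\quad n=N-\frac{a+b}{2},\quad L=\pi n ,$$
and always assume $n>0$. Note that $n=k+\frac12$ for $\alpha,\beta\ge0$. The function $y=(1-x)^{\alpha/2}(1+x)^{\beta/2}\,{\bf P}_k^{(\alpha,\beta)}(x)$ satisfies
\begin{equation}\label{de}
y_{tt}+\Big(Q-\frac{1-x^2}{4}\Big)y=0,\qquad t=-\arctanh x,
\end{equation}
where
$$Q=N^2(1-x^2)-\frac{a^2(1+x)+b^2(1-x)}{2}=N^2(x_+-x)(x-x_-)$$
and $-1\le x_-<x_+\le1$. For $x_-<x<x_+$ define
\begin{equation}\label{defg}
g(x)=\sqrt{\pi/2}\,\big((x_+-x)(x-x_-)\big)^{1/4}y(x),\qquad T=\sqrt{\frac{x_+-x}{x-x_-}}\,,
\end{equation}
and
\begin{align*}
\xi(x)&=\int_x^{x_+}\frac{\sqrt{Q(s)}}{1-s^2}\,ds\\
&=2N\arctan T-a\arctan\frac{N(1-x_-)T}{a}-b\arctan\frac{bT}{N(1+x_+)}\,,
\end{align*}
where the middle term is absent if $a=0$. As $x$ moves from $x_+$ to $x_-$, $\xi$ increases from $0$ to $L$, and $d\xi=T^2dT/R(T^2)$ with
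$$R(S)=\sum_{j=0}^3c_jS^j=\frac{(1+S)\big(1-x_++(1-x_-)S\big)\big(1+x_++(1+x_-)S\big)}{2N(x_+-x_-)^2}\,.$$
Finally, let
$$\mathcal B=\xi+\frac{\pi(a-\alpha)}{2}-\frac{\pi}{4},\qquad D=\frac1\xi+\frac1{L-\xi}\,,$$
$$F=\frac14\Big(\frac{5c_3T^3}{3}+c_2T-\frac{c_1}{T}-\frac{5c_0}{3T^3}\Big),\qquad \psi=\frac{dF}{d\xi}\,.$$

Our first theorem concerns the oscillatory region.

\begin{theorem}\label{th1}
Let $k\ge0$, let $\alpha,\beta$ be real numbers with $n>0$, and let $x_-<x<x_+$. Write $g(x)=\cos\mathcal B(x)+r(x)$. Then
\begin{enumerate}
\item[({\it i})] $|g(x)|\le1$;
\item[({\it ii})] $\displaystyle |r(x)|\le\frac{|F|}{2}+\frac1{L^2}\le\frac{1}{8\min(\xi,L-\xi)}+\frac1{L^2}$\,, and $\displaystyle|r(x)|\le\frac D8$ if $n\ge\dfrac52$\,;
\item[({\it iii})] $\displaystyle \Big|g(x)-\cos\Big(\mathcal B+\frac F2\Big)\Big|\le\frac\psi4\le\frac{D^2}{16}$\,.
\end{enumerate}
The constant $1$ in (i), the constant $1/8$ in (ii) and the constant $1/16$ in (iii) cannot be decreased.
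\end{theorem}

To pass through the turning point, define $z=z(x)>0$ on $(x_-,1)$ by
\begin{align*}
\sqrt{z^2-a^2}-a\arccos\frac az&=\xi(x),&&x\le x_+,\\
a\arccosh\frac az-\sqrt{a^2-z^2}&=\int_{x_+}^x\frac{\sqrt{-Q(s)}}{1-s^2}\,ds,&&x\ge x_+ .
\end{align*}
Let $x_*$ be the point where $\xi=L/2$. Since $P_k^{(\alpha,\beta)}(-x)=(-1)^kP_k^{(\beta,\alpha)}(x)$, it is enough to treat $x\ge x_*$ in order to cover the whole interval $(-1,1)$. We write $J_\alpha$ and $H_\alpha=H^{(1)}_\alpha$ for the Bessel and Hankel functions.

\begin{theorem}\label{th2}
Let $n\ge1$ and $\eta=7/(8n-4)$, so that $\eta=7/(8k)$ for $\alpha,\beta\ge0$. Then for $x_*\le x<1$,
$$y(x)=\sqrt N\,\Big(\frac{z^2-\alpha^2}{Q(x)}\Big)^{1/4}\Big(J_\alpha(z)+r_1(x)\,|H_\alpha(z)|\Big),\qquad |r_1(x)|\le e^\eta-1 .$$
If $\alpha>0$ and $x_+\le x<1$, then moreover
$$y(x)=\sqrt N\,\Big(\frac{z^2-\alpha^2}{Q(x)}\Big)^{1/4}J_\alpha(z)\,e^{r_2(x)},\qquad|r_2(x)|\le3\eta .$$
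The bound on $r_1$ cannot be replaced by $o(1/n)$.
\end{theorem}

Several remarks are in order.

\begin{remark}
The condition $n>0$ is equivalent to $Q$ being positive somewhere in $(-1,1)$. For $\alpha=\beta$ it reads $\alpha>-(2k+1)/4$. This is the range of \cite{kras} without its endpoint, where $(x_-,x_+)$ degenerates. Our phase is not quite that of \cite{kras}, which is built from $N^2-\frac14$ and $\alpha^2-1$ in place of $N^2$ and $\alpha^2$. The two error bounds are compared in Remark \ref{ultra}.
\end{remark}

\begin{remark}
Part (i) states that
$$\sqrt{(x_+-x)(x-x_-)}\;(1-x)^\alpha(1+x)^\beta\big({\bf P}_k^{(\alpha,\beta)}(x)\big)^2\le\frac2\pi\,.$$
For $\alpha=\beta=0$ this is Bernstein's inequality in its sharpened form. An inequality of this shape, with slightly different endpoints, the constant $3\sqrt5/5$ and restricted parameters, was proved in \cite{krasup}. A constant close to $2/\pi$ was obtained in \cite{krasemn} for ultraspherical polynomials of even degree.
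\end{remark}

\begin{remark}
By (iii), $r=-\frac12F\sin\mathcal B+O(D^2)$ with an absolute implied constant. Thus, for all parameters, $|F|/2$ is the true envelope of the error up to terms of second order. This gives a precise form, for our phase, of the conjecture in \cite{kras} that the error bounds there have the right order. We do not claim that the constant in $\eta$ is optimal, and we have not been able to remove the condition $n\ge5/2$ from the last bound in (ii).
\end{remark}

\section{The main term}

In the proofs we assume $a,b>0$. The other cases follow by letting $\alpha$ or $\beta$ decrease to $0$, which does not change $n$.

We embed \eqref{de} in the family
\begin{equation}\label{del}
w_{tt}+\Big(\lambda^2Q-\frac{1-x^2}{4}\Big)w=0,\qquad\lambda\in\mathbb C,
\end{equation}
obtained by multiplying $N,a,b$ by $\lambda$. The error will be controlled through its dependence on $\lambda$. Let $\tau$ be a quotient of two independent solutions of \eqref{del} with $\lambda=0$, and let $\{\cdot,\cdot\}$ denote the Schwarzian derivative.

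\begin{lemma}\label{liou}
If $w$ solves \eqref{del}, then $G=Q^{1/4}w$ solves $G_{\xi\xi}+(\lambda^2+\psi)G=0$. With $S=T^2$,
\begin{equation}\label{psi}
\psi=\tfrac12\{\tau,\xi\}=\frac{R(S)\,(5c_0+c_1S+c_2S^2+5c_3S^3)}{4S^3}\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $d\xi=\sqrt Q\,dt$, the Liouville transformation gives an equation of this form with a coefficient independent of $\lambda$ in place of $\psi$. Taking $\lambda=0$ shows that this coefficient is $\frac12\{\tau,\xi\}$.

For $\lambda=0$ the singular points $x=\pm1,\infty$ have zero exponent differences, and the M\"obius map $x\mapsto S$ sends them to the zeros of $R$. So $\frac12\{\tau,S\}$ has at these zeros double poles with leading coefficient $\frac14$, has no other poles, and is $O(S^{-4})$ at infinity. These properties determine it:
$$\tfrac12\{\tau,S\}=\frac{R'^2-\frac32RR''}{4R^2}\,.$$
As $\xi_S=\sqrt S/(2R)$, the chain rule gives
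$$\tfrac12\{\tau,\xi\}\,\xi_S^2=\tfrac12\{\tau,S\}-\tfrac12\{\xi,S\}=\frac5{16S^2}+\frac{R''}{8R}-\frac{R'}{4SR}\,.$$
This yields the last expression in \eqref{psi}, which equals $dF/d\xi$.
\end{proof}

We continue all functions of $x$ from $(x_-,x_+)$ to the half-plane $\Im x<0$. Values on the real axis are limits from below. By the Schwarz--Christoffel formula, $\xi$ maps this half-plane conformally onto
$$\Pi=\Big\{-\frac{\pi a}2<\Re\xi<L+\frac{\pi b}2\Big\}\setminus\{0\le\Re\xi\le L,\ \Im\xi\le0\}.$$
The interval $(x_+,1)$ goes to the negative imaginary half-axis, and $(1,\infty)$ to the line $\Re\xi=-\pi a/2$. As $x\to\infty$,
\begin{equation}\label{xiinf}
\xi=-\frac{\pi a}2+iN\log x+ic+O(1/x),\qquad c\in\mathbb R .
\end{equation}

Put $n_{\pm\pm}=N\pm\frac a2\pm\frac b2\ge n$ and $\Gamma_{\pm\pm}=\Gamma(\frac12+\lambda n_{\pm\pm})$. Define
$$C(\lambda)=\frac{(\Gamma_{++}\Gamma_{+-}\Gamma_{-+}\Gamma_{--})^{1/2}}{\Gamma(2\lambda N+1)}\,,\qquad
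K(\lambda)=\Big(\frac{\Gamma_{++}\Gamma_{+-}}{\Gamma_{-+}\Gamma_{--}}\Big)^{1/2},$$
taking the branches that are positive for $\lambda\ge0$. The function
\begin{multline}\label{defY}
Y=C(\lambda)\Big(\frac{x-1}2\Big)^{-\lambda(N+b/2)-1/2}\Big(\frac{x+1}2\Big)^{\lambda b/2}\\
\times{}_2F_1\Big(\tfrac12+\lambda n_{++},\tfrac12+\lambda n_{-+};2\lambda N+1;\frac2{1-x}\Big),
\end{multline}
with principal powers, is a Jacobi function of the second kind. It solves \eqref{del} and is analytic in $\lambda$ in a neighbourhood of $\Re\lambda\ge0$.

Let $\mu=\lambda a$ and $X=(1-x)/2$, and let $w_\pm=X^{\pm\mu/2}(1+O(X))$ be the Frobenius solutions at $x=1$. For $\mu\notin\mathbb Z$ and $-1<x<1$, the hypergeometric connection formula \cite[\S15.8]{dlmf} gives
\begin{equation}\label{conn}
Y=\Gamma(-\mu)\,Ke^{-i\pi\mu/2}\,w_++\Gamma(\mu)\,K^{-1}e^{i\pi\mu/2}\,w_- .
\end{equation}
We define $W$, $f$ and $v$ by
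\begin{equation}\label{deff}
W=\frac{e^{-i\pi\mu/2}}{\pi i}\,Y,\qquad \sqrt{\frac{\pi\lambda}2}\;Q^{1/4}W=e^{i(\lambda\xi-\pi/4)}f,\qquad v=\lambda-i\,\frac{f_\xi}{f}\,.
\end{equation}

\begin{lemma}\label{main}
For $\lambda>0$ we have $\Im(\overline WW_t)=2/\pi$ on $(-1,1)$, and $|f|^2\Re v=\lambda$ on $(x_-,x_+)$. For $\lambda=1$,
\begin{equation}\label{gf}
y=\sqrt N\,\Re\big(e^{i\pi(a-\alpha)/2}\,W\big),\qquad g=\Re\big(e^{i\mathcal B}f\big).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $\mu\notin\mathbb Z$. The Wronskian of $w_-,w_+$ with respect to $t$ is $2\mu$, and $\Gamma(\mu)\Gamma(-\mu)=-\pi/(\mu\sin\pi\mu)$. So \eqref{conn} gives the first identity, and the second is a restatement of it.

For $\lambda=1$, \eqref{conn} also gives
$$\Re W=\frac{Kw_+}{\Gamma(1+a)}\,,\qquad \Re(e^{i\pi a}W)=\frac{K^{-1}w_-}{\Gamma(1-a)}\,.$$
On the other hand, $y$ is the Frobenius solution
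$$y=\frac{\sqrt N}{\Gamma(1+\alpha)}\Big(\frac{\Gamma(k+\alpha+1)\Gamma(k+\alpha+\beta+1)}{k!\,\Gamma(k+\beta+1)}\Big)^{1/2}X^{\alpha/2}\big(1+O(X)\big).$$
The square root of the gamma quotient is $K$ if $\alpha=a$ and $K^{-1}$ if $\alpha=-a$. This proves \eqref{gf}.
\end{proof}

By \eqref{xiinf} and \eqref{defY}, $f$ has a limit $f_\infty(\lambda)$ as $x\to\infty$.

\begin{lemma}\label{large}
Fix $x\in(x_-,x_+)$. As $\lambda\to\infty$ in $\Re\lambda\ge0$, we have $f\to1$ and $v-\lambda=O(1)$ uniformly. As $\lambda\to+\infty$,
\begin{equation}\label{asy}
v=\lambda+\frac{\psi}{2\lambda}+o(1/\lambda),\qquad\arg f=\frac{F}{2\lambda}+o(1/\lambda).
\end{equation}
Moreover, $f_\infty(1)>0$ and $|\log f_\infty(1)|\le1/(8n)$.
\end{lemma}

\begin{proof}
Consider $f$ on the half-line $\xi+is$, $s\ge0$, in $\Pi$. By Lemma \ref{liou},
\begin{equation}\label{vert}
f_{ss}-2\lambda f_s-\psi f=0 .
\end{equation}
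Here $\psi$ and $f_s$ decay exponentially as $s\to\infty$, by \eqref{psi} and \eqref{xiinf}. Hence
$$f_s(s)=-\int_s^\infty e^{-2\lambda(\sigma-s)}\psi f\,d\sigma,\qquad f(s)=f_\infty+\int_s^\infty\frac{1-e^{-2\lambda(\sigma-s)}}{2\lambda}\,\psi f\,d\sigma .$$
By Gronwall's inequality, $f/f_\infty=1+O(1/|\lambda|)$ uniformly in $s$, and then $v-\lambda=-f_s/f=O(1)$. For $\lambda\to+\infty$ the same formulas give the first part of \eqref{asy}, and at $s=0$,
$$\frac f{f_\infty}=1+\frac1{2\lambda}\int_0^\infty\psi\,ds+O(\lambda^{-2})=1+\frac{iF(x)-iF(\infty)}{2\lambda}+O(\lambda^{-2}).$$
The number $F(\infty)$ is purely imaginary, because $T=i$ at $x=\infty$.

Since $\arg Q^{1/4}=\pi/4$ on $(1,\infty)$, formulas \eqref{xiinf}, \eqref{defY} and \eqref{deff} show that $f_\infty=\gamma_1\lambda^{1/2}e^{\gamma_2\lambda}C(\lambda)$ with $\gamma_1>0$ and $\gamma_2$ real. This gives the second part of \eqref{asy}.

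Let $\sigma_0(u)$ and $\sigma_1(u)$ be the remainders in Stirling's formula for $\log\Gamma(u+1)$ and $\log\Gamma(u+\frac12)$. They tend to zero as $u\to\infty$ in $\Re u\ge0$, and for $u>0$ they satisfy $0<\sigma_0<1/(12u)$ and $-1/(24u)<\sigma_1<0$. Then
$$\log f_\infty=\gamma_3+\gamma_4\lambda+\frac12\sum\sigma_1(\lambda n_{\pm\pm})-\sigma_0(2\lambda N)$$
with real $\gamma_3,\gamma_4$. As $|f|^2\Re v=\lambda$, we have $f_\infty\to1$ for $\lambda\to+\infty$, so $\gamma_3=\gamma_4=0$. Hence $f_\infty\to1$ uniformly in the half-plane, and $|\log f_\infty(1)|\le\frac1{12n}+\frac1{24N}\le\frac1{8n}$.
\end{proof}

\section{The error term}

We shall show that $\lambda/f^2$ and $v$ map the half-plane $\Re\lambda>0$ into itself. For this we need their signs on the imaginary axis. Imaginary values of the large parameter are used in a related way for Debye's expansions in \cite{nemesB}.

The first lemma rests on an analogue of a Kapteyn series of the second kind \cite[Ch.~17]{watson}. The expansion in $\zeta$ in its proof is that of Gasymov \cite{gas}.

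\begin{lemma}\label{kap}
If $\lambda=i\omega$ with real $\omega\ne0$, then $(|w_+|^2)_t>0$ on $(x_-,x_+)$.
\end{lemma}

\begin{proof}
First fix $x\in(x_+,1)$ and regard $m=w_+w_-$ as a function of $\mu$. It is even and meromorphic, with at most simple poles at the nonzero integers. For $j\ge1$ let $w_j$ and $K_j>0$ be the values of $w_+$ and $K$ at $\mu=j$. Since $Y$ is regular at $\mu=j$, \eqref{conn} shows that the residue of $m$ there is $K_j^2w_j^2/(j!\,(j-1)!)$.

We claim that $m$ is uniformly bounded on the circles $|\mu|=J+\frac12$, $J\in\mathbb N$. The function $\zeta=e^{-2i\xi/a}$ maps the half-strip $-\pi a/2<\Re\xi<0$, $\Im\xi<0$ onto the upper unit half-disc. By reflection, $x$ is a univalent function of $\zeta$ in $|\zeta|<1$, with $x=1$ at $\zeta=0$. By \eqref{psi}, $\psi=\sum_{l\ge1}\psi_l\zeta^l$ in this disc. Lemma \ref{liou} then gives
$$m=\frac{a}{\sqrt{-Q}}\Big(\sum_{j\ge0}d_j^+\zeta^j\Big)\Big(\sum_{j\ge0}d_j^-\zeta^j\Big),\qquad
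j(j\pm\mu)\,d_j^\pm=\frac{a^2}4\sum_{l=1}^j\psi_l\,d^\pm_{j-l},\quad d_0^\pm=1 .$$
On our circles $|j\pm\mu|\ge\frac12$. So both series are majorized by $\exp\big(\frac{a^2}2\sum_l|\psi_l|\zeta^l/l\big)$, which converges for $|\zeta|<1$. This proves the claim.

Cauchy's partial fraction expansion now gives
$$m=w_0^2+2\sum_{j\ge1}\frac{K_j^2\,w_j^2}{j!^2}\cdot\frac{\mu^2}{\mu^2-j^2}\,,$$
where $w_0$ is $w_+$ at $\mu=0$. On $(x_+,1)$ we have $Q<0$, and each $w_j$, $j\ge0$, solves \eqref{del} with a real $\lambda$. It is positive near $t=-\infty$, where its derivative tends to zero. Hence it is positive, convex and increasing in $t$ on this interval.

For $\lambda=i\omega$ we have $m=|w_+|^2$, and all the factors $\mu^2/(\mu^2-j^2)$ are positive. So $m$ is increasing in $t$ on $(x_+,1)$, and $m_t\ge0$ at $x_+$. On $(x_-,x_+)$,
$$m_{tt}=2|(w_+)_t|^2+2\Big(\omega^2Q+\frac{1-x^2}4\Big)m>0,$$
and the result follows.
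\end{proof}

\begin{lemma}\label{signs}
If $\lambda=i\omega$ with real $\omega\ne0$, then $\Im(\overline YY_t)>0$ and $\Im Y^2>0$ on $(x_-,x_+)$.
\end{lemma}

\begin{proof}
Write \eqref{conn} as $Y=p\,w_++q\,\overline{w_+}$. Then $pq=|\Gamma(i\omega a)|^2>0$. Since $|\Gamma(\frac12+iu)|^2=\pi/\cosh\pi u$,
$$\Big|\frac pq\Big|^2=\prod_\pm\frac{e^{\pi\omega a}\cosh\pi\omega n_{-\pm}}{\cosh\pi\omega n_{+\pm}}\,.$$
As $n_{+\pm}-n_{-\pm}=a$ and $|(\log\cosh)'|<1$, both factors exceed $1$ for $\omega>0$, and both are less than $1$ for $\omega<0$. Therefore
$$\Im(\overline YY_t)=\omega a\,(|p|^2-|q|^2)>0 .$$

Let $Y=u_1+iu_2$. Because $pq>0$, there is a unimodular multiple $w$ of $w_+$ with $Y=|p|w+|q|\overline w$. Hence
$$|w_+|^2=\kappa_1u_1^2+\kappa_2u_2^2,\qquad\kappa_1=(|p|+|q|)^{-2}<\kappa_2=(|p|-|q|)^{-2}.$$

We repeat this at $x=-1$. Comparing leading terms at infinity gives $Y(x)=e^{i\pi(\lambda N+1/2)}Y^*(-x)$, where $Y^*$ is defined by \eqref{defY} in the upper half-plane with $a$ and $b$ interchanged. Let $\tilde w(x)$ be $w_+(-x)$ with $a$ and $b$ interchanged. Then $Y=\tilde p\,\tilde w+\tilde q\,\overline{\tilde w}$, where now
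$$\tilde p\tilde q=-e^{-2\pi\omega N}|\Gamma(i\omega b)|^2<0 .$$
Also $|\tilde p|\ne|\tilde q|$, since $\Im(\overline YY_t)\ne0$. Applying the previous argument to $iY$, we get $|\tilde w|^2=\tilde\kappa_1u_1^2+\tilde\kappa_2u_2^2$ with $\tilde\kappa_1>\tilde\kappa_2>0$. Consequently,
$$\frac d{dt}\,\frac{|w_+|^2}{|\tilde w|^2}=\frac{\kappa_2\tilde\kappa_1-\kappa_1\tilde\kappa_2}{|\tilde w|^4}\;\Im(\overline YY_t)\;\Im Y^2 .$$
By Lemma \ref{kap} and its mirror image, the left hand side is positive on $(x_-,x_+)$. The first two factors on the right are positive, hence so is the third.
\end{proof}

Denote by $\mathbb D[c]$ the closed disc with diameter $[0,c]$.

\begin{lemma}\label{disc}
For $\lambda=1$ and $x_-<x<x_+$ we have $|\arg f|<\pi/4$ and
$$f^{-2}-1+iF\in\mathbb D\Big[\frac{\psi-F^2}2\Big],\qquad v-1\in\mathbb D\Big[\frac\psi2\Big].$$
\end{lemma}

\begin{proof}
By \eqref{deff},
$$\frac{f^2}\lambda=-\frac{i\sqrt Q}{2\pi}\,e^{-i\lambda(2\xi+\pi a)}\,Y^2 .$$
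This function is analytic in $\Re\lambda\ge0$, and it tends to zero at infinity by Lemma \ref{large}. By Lemma \ref{signs} its real part is positive at $\lambda=i\omega\ne0$. So its real part is positive in $\Re\lambda>0$. It does not vanish at $\lambda=0$ either, since such a zero would be multiple, which is incompatible with a positive real part in the half-plane. As $f\to1$ for $\lambda\to+\infty$, we also get $|\arg f|<\pi/4$ for $\lambda>0$.

Thus $Y\ne0$, and $v-\lambda$ is analytic and bounded, in $\Re\lambda\ge0$. On the imaginary axis, $\Re v=Q^{-1/2}\Im(Y_t/Y)\ge0$ by Lemma \ref{signs}. Hence $\Re v\ge0$ in the half-plane.

We use the following consequence of the Herglotz representation. Suppose that $h$ is analytic with $\Re h\ge0$ in $\Re\lambda>0$. Suppose also that, as $\lambda\to+\infty$, $h=\lambda+i\gamma+o(1)$ with $\gamma$ real and $\lambda\Re(h-\lambda)\to c$. Then
$$h(\lambda)=\lambda+i\gamma+\int_{\mathbb R}\frac{d\nu(\omega)}{\lambda-i\omega}\,,$$
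where $\nu$ is a nonnegative measure of mass $c$. Since $1/(1-i\omega)\in\mathbb D[1]$, it follows that $h(1)-1-i\gamma\in\mathbb D[c]$.

By \eqref{asy}, this applies to $h=v$ with $\gamma=0$ and $c=\psi/2$. For $\lambda>0$, Lemma \ref{main} gives $\lambda/f^2=e^{-2i\arg f}\Re v$. So it also applies to $h=\lambda/f^2$, with $\gamma=-F$ and $c=(\psi-F^2)/2$.
\end{proof}

It remains to estimate $F$ and $\psi$. By \eqref{psi}, $\psi>0$ on $(x_-,x_+)$, so $F$ has exactly one zero $x_0$ there.

\begin{lemma}\label{elem}
On $(x_-,x_+)$ we have $|F|\le1/(4\min(\xi,L-\xi))$ and $\psi\le D^2/4$. Moreover, $\psi(x_0)\le4/L^2$.
\end{lemma}

\begin{proof}
Put $A_-=c_0T^{-3}$, $B_-=c_1T^{-1}$, $B_+=c_2T$, $A_+=c_3T^3$, and let $A=A_-+A_+$, $B=B_-+B_+$. All these numbers are positive, and
$$4F=\big(\tfrac53A_++B_+\big)-\big(\tfrac53A_-+B_-\big),\qquad4\psi=(A+B)(5A+B)\le(3A+B)^2 .$$
The function $S/(c_0+c_1S)$ is concave, so by Jensen's inequality
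$$\xi\le\int_0^T\frac{u^2\,du}{c_0+c_1u^2}\le\frac{T^3}{3c_0+c_1T^2}\,.$$
The substitution $u\to1/u$ gives a similar bound for $L-\xi$. Thus
\begin{equation}\label{jensen}
\frac1\xi\ge3A_-+B_-,\qquad\frac1{L-\xi}\ge3A_++B_+,
\end{equation}
and the first two claims follow.

At $x_0$ the two numbers $\frac53A_\pm+B_\pm$ have a common value $c$. With $\sigma=4A/(3c)$ we find $\psi=c^2(1+\sigma-\frac5{16}\sigma^2)$. By \eqref{jensen} and convexity,
$$L\le\frac1{c+\frac43A_-}+\frac1{c+\frac43A_+}\le\frac{2+\sigma}{c\,(1+\sigma)}\,.$$
Therefore
$$\frac{L^2\psi}{4}\le\frac{(1+\sigma-\frac5{16}\sigma^2)(1+\sigma+\frac14\sigma^2)}{(1+\sigma)^2}\le1 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\lambda=1$. By Lemma \ref{disc}, $\Re f^{-2}\ge1$. So $|f|\le1$, and (i) follows from \eqref{gf}.

The derivative of $u^{-1/2}$ is at most $\frac12$ in modulus for $\Re u\ge1$. Hence, by Lemma \ref{disc},
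$$|f-(1-iF)^{-1/2}|\le\frac{\psi-F^2}4\,.$$
The exponential is $1$-Lipschitz in the left half-plane, so
$$|(1-iF)^{-1/2}-e^{iF/2}|\le\tfrac12|\log(1-iF)+iF|\le\frac{F^2}4\,.$$
Thus $|f-e^{iF/2}|\le\psi/4$. With \eqref{gf} and Lemma \ref{elem} this gives (iii).

Next, $|f_\xi|=|f|\,|v-1|\le\psi/2$, and integration gives
\begin{equation}\label{prop}
|f(x)-f(x_0)|\le|F(x)|/2 .
\end{equation}
Let $\delta=2/L^2$. By Lemmas \ref{disc} and \ref{elem}, $f(x_0)^{-2}-1\in\mathbb D[\delta]$, whence $|1-f(x_0)^2|\le\delta/(1+\delta)$. The Taylor coefficients of $1-\sqrt{1-u}$ are nonnegative, so
$$|f(x_0)-1|\le1-\frac1{\sqrt{1+\delta}}=\frac{\delta}{1+\delta+\sqrt{1+\delta}}\le\frac1{L^2}\,.$$
Since $|r|\le|f-1|$, the first part of (ii) follows. If $L\ge5\pi/2$, then $\sqrt{1+\delta}\ge1+\delta/3$, and
$$|f(x_0)-1|\le\frac1{L^2+4/3}\le\frac1{8L}\le\frac1{8\max(\xi,L-\xi)}\,.$$
This gives $|r|\le D/8$.

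To see that the constants are sharp, take $\alpha=\beta=0$ and $x=\cos(z/N)$, and let $k\to\infty$ with $z$ fixed. Then $\xi=z$, $D\to1/z$, $F\to-1/(4z)$, and $g$ tends to
$$\sqrt{\frac{\pi z}2}\,J_0(z)=\Big(1-\frac1{16z^2}\Big)\cos\Big(z-\frac\pi4-\frac1{8z}\Big)+O(z^{-3}).$$
Letting $z\to\infty$ along suitable sequences shows that none of $1$, $1/8$, $1/16$ can be decreased.
\end{proof}

\begin{remark}\label{ultra}
Let $\alpha=\beta$ and $q=\alpha^2/N^2$. Then $x_\pm=\pm\sqrt{1-q}$, $x_0=0$, $\mathcal B(0)=k\pi/2$, and
$$\frac{|F|}2=\frac{|x|\big(3-3q^2-(3-2q)x^2\big)}{24N(1-q)(1-q-x^2)^{3/2}}\le\frac{(1+q)|x|}{8N(1-q-x^2)^{3/2}}\,.$$
The relation between $Y$ and $Y^*$ shows that $f(0)$ is real, so $(1+2/L^2)^{-1/2}\le f(0)\le1$. By \eqref{prop}, for either parity of $k$,
$$|g(x)-f(0)\cos\mathcal B(x)|\le|F(x)|/2 .$$
For even $k$ we have $f(0)=|g(0)|$, which is the normalization used in \cite{kras}. If we ignore the factor $f(0)$ and the slightly different meaning of the parameters, the bound of \cite{kras} is at least twice $|F|/2$ for $q\ge\frac12$, and more than nine times $|F|/2$ for $0\le q<\frac12$.
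\end{remark}

\section{Proof of Theorem \ref{th2}}

Now $\lambda=1$, and we put $\ell=L/2$. The choice of the variable $z$ is that of Boyd and Dunster \cite{BD}. Instead of estimating an error-control integral across the turning point, we shall use a maximum principle.

The function $\sqrt{z^2-a^2}-a\arccos(a/z)$ maps the first quadrant conformally onto
$$\{\Re\xi>-\pi a/2\}\setminus\{\Re\xi\ge0,\ \Im\xi\le0\}.$$
Hence $z(x)$ extends to a conformal map of
$$\Omega=\{x:\ \Im x<0,\ \Re\xi(x)<\ell\}$$
into the first quadrant. The boundary of $\Omega$ consists of $(x_*,\infty)$ and of the curve $\Lambda$ given by $\xi=\ell+is$, $0\le s\le\infty$. By reflection, $z^2$ is analytic and locally univalent at each point of $(x_*,\infty)$. In particular, $(z^2-a^2)/Q$ and $z^2/(1-x)$ are analytic and positive at $x_+$ and at $1$, respectively.

Define $\hat f$ and $U$ by
$$\sqrt{\frac\pi2}\,(z^2-a^2)^{1/4}H_a(z)=e^{i(\xi-\pi/4)}\hat f,\qquad U=\frac f{\hat f}=\Big(\frac Q{z^2-a^2}\Big)^{1/4}\frac W{H_a(z)}\,.$$
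By Hankel's expansion, $\hat f\to1$ and $\hat f_\xi\to0$ as $x\to\infty$ in $\overline\Omega$.

We use two classical facts. First, $H_a$ has no zeros in the closed first quadrant \cite[\S15.7]{watson}. Second, ${}_2F_1(A,B;C;\cdot)$ has no zeros in $\mathbb C\setminus[1,\infty)$ if $A$, $B$, $C-A$, $C-B$ are all positive \cite[\S15.13]{dlmf}. The second fact applies to \eqref{defY}. Also $W\ne0$ on $(-1,1)$ by Lemma \ref{main}.

As $x\to1$, the functions $W$ and $H_a(z)$ are asymptotic to positive multiples of $-iX^{-a/2}$ and $-iz^{-a}$. So $U$ is continuous and nonzero on $\overline\Omega$, including $1$ and $\infty$. On $(1,\infty)$ the variable $z$ is imaginary, both $W$ and $H_a(z)$ have argument $-\pi(a+1)/2$, and $U>0$. Thus
$$\varepsilon=\log U=u+i\Theta$$
is analytic in $\Omega$, continuous on $\overline\Omega$, and real on $[1,\infty]$.

\begin{lemma}\label{maxp}
$\max_{\overline\Omega}|\varepsilon|=\max_\Lambda|\varepsilon|$.
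\end{lemma}

\begin{proof}
On $(x_*,1)$ let $\varphi=\arg W$ and $\hat\varphi=\arg H_a(z)$. Lemma \ref{main} and the Wronskian of the Bessel functions give
$$\frac{d\varphi}{dt}=\frac2{\pi|W|^2}\,,\qquad\frac{d\hat\varphi}{d\log z}=\frac2{\pi|H_a(z)|^2}\,.$$
Since $d\log z/dt=(Q/(z^2-a^2))^{1/2}$, we obtain
\begin{equation}\label{bc}
\frac{d\varphi}{d\hat\varphi}=e^{-2u},\qquad\text{that is,}\qquad\Theta'=(e^{-2u}-1)\hat\varphi' .
\end{equation}
Primes denote derivatives with respect to $-x$. In this coordinate $\Omega$ lies in the upper half-plane, and $\hat\varphi'>0$.

By the Cauchy--Riemann equations, the inward normal derivative of $u$ is $-\Theta'$. It has the sign of $u$ on $(x_*,1)$ and vanishes on $(1,\infty)$. Hence the even extension of $|u|$ across $(x_*,\infty)$ is subharmonic. The point $x=1$ is removable, because $u$ is bounded. Therefore $\max_{\overline\Omega}|u|=\max_\Lambda|u|$.

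Suppose that the lemma is false. Since $\varepsilon=u$ on $[1,\infty]$, the maximum of $|\varepsilon|$ is then attained at a point of $(x_*,1)$. There $\varepsilon$ is analytic, and Hopf's lemma gives $\varepsilon'=i\kappa\varepsilon$ with $\kappa>0$. In other words, $\Theta'=\kappa u$ and $u'=-\kappa\Theta$. Comparing with \eqref{bc}, we get $u=\Theta'=0$, so $\Theta\ne0$. Differentiating \eqref{bc} gives $\Theta''=2\kappa\hat\varphi'\Theta$. Hence
$$\tfrac12\big(|\varepsilon|^2\big)''=u'^2+\Theta\Theta''=\kappa(\kappa+2\hat\varphi')\,\Theta^2>0,$$
which is impossible at a maximum.
\end{proof}

As in Lemma \ref{liou}, $\hat f$ satisfies \eqref{vert} with $\lambda=1$ and with $\psi$ replaced by $\hat\psi=\frac12\{\log z,\xi\}$.

\begin{lemma}\label{kraus}
On $\Lambda$, each of $|\psi|$, $|\hat\psi|$ and $|\psi-\hat\psi|$ is at most $\dfrac3{2(\ell^2+s^2)}$.
\end{lemma}

\begin{proof}
We first show that $\tau$ and $\log z$ extend to univalent functions of $\xi$ in the slit plane $\Delta=\mathbb C\setminus\big((-\infty,0]\cup[L,\infty)\big)$.

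The exponent differences of \eqref{del} vanish at $\lambda=0$. So we can choose $\tau$ to map $\Im x<0$ conformally onto the modular triangle, bounded by two vertical rays and a semicircle, with $\tau(\infty)=\infty$. Then $\tau$ is univalent in the half-strip $\Pi\cap\{\Im\xi>0\}$ and maps its vertical sides into the two rays. Repeated reflection in these sides extends $\tau$ univalently to $\Im\xi>0$, with values in the row of reflected triangles. The segment $(0,L)$ is mapped into the semicircle. Reflection in this segment sends $\Im\xi<0$ inside the semicircle, so the extension to $\Delta$ is univalent.

Similarly, reflection in the line $\Re\xi=-\pi a/2$ extends $\log z$ univalently to $\Im\xi>0$, with $0<\Im\log z<\pi$. It remains to reflect in $(0,L)$.

The function $\xi=\ell+2\ell\zeta/(1+\zeta^2)$ maps the unit disc conformally onto $\Delta$, and on $\Lambda$ we have $(1-|\zeta|^2)|\xi_\zeta|=2\sqrt{\ell^2+s^2}$. By the Kraus--Nehari inequality \cite{nehari}, every function $\phi$ univalent in the disc satisfies $|\{\phi,\zeta\}|\le6(1-|\zeta|^2)^{-2}$. We apply this to $\xi$, $\tau$ and $\log z$. By the chain rule, $2\psi\xi_\zeta^2$, $2\hat\psi\xi_\zeta^2$ and $2(\psi-\hat\psi)\xi_\zeta^2$ are the pairwise differences of their three Schwarzians, and the result follows.
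\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
On $\Lambda$ put $p=-f_s/f$ and $\hat p=-\hat f_s/\hat f$. Both tend to zero as $s\to\infty$. By \eqref{vert}, $p_s=2p+p^2-\psi$, so
$$p(s)=\int_s^\infty e^{-2(\sigma-s)}(\psi-p^2)\,d\sigma .$$
Here $|\psi|\le6/L^2<1$ by Lemma \ref{kraus}. Let $\kappa=1-\sqrt{1-6/L^2}$. If $|p|$ took a value $\kappa'\in(\kappa,1)$, then at the largest such $s$ we would have $\kappa'\le\frac12(6/L^2+\kappa'^2)<\kappa'$. Hence $|p|\le\kappa$, and in the same way $|\hat p|\le\kappa$.

Since $(p-\hat p)_s=(2+p+\hat p)(p-\hat p)-(\psi-\hat\psi)$, we get
$$|p(s)-\hat p(s)|\le\int_s^\infty e^{-2(1-\kappa)(\sigma-s)}|\psi-\hat\psi|\,d\sigma .$$
Integrating in $s$ and using Lemma \ref{kraus},
$$\int_0^\infty|p-\hat p|\,ds\le\frac1{2(1-\kappa)}\cdot\frac{3\pi}{4\ell}=\frac3{4\sqrt{n^2-6/\pi^2}}\,.$$
Now $\varepsilon_s=\hat p-p$ and $\varepsilon(\infty)=\log f_\infty(1)$. Also $n^2-6/\pi^2\ge(n-\frac12)^2$ for $n\ge1$. By Lemma \ref{large}, on $\Lambda$,
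$$|\varepsilon|\le\frac1{8n}+\frac3{4(n-\frac12)}\le\eta .$$
By Lemma \ref{maxp} the same bound holds on $[x_*,1)$. As $H_{-a}=e^{i\pi a}H_a$, formula \eqref{gf} becomes
$$y=\sqrt N\,\Big(\frac{z^2-\alpha^2}Q\Big)^{1/4}\Re\big(e^\varepsilon H_\alpha(z)\big).$$
This gives the bound on $r_1$.

Now let $\alpha>0$ and $x_+\le x<1$. Choose the branches so that $\theta=\varphi+\pi/2$ and $\hat\theta=\hat\varphi+\pi/2$ tend to $0$ as $x\to1$. Then
$$e^{r_2}=e^u\,\frac{\sin\theta}{\sin\hat\theta}\,,$$
and integrating \eqref{bc} gives $|\log(\theta/\hat\theta)|\le2\eta$.

Both angles lie in $(0,\pi/2]$. For $\hat\theta$ this holds because the Bessel functions of the first and second kind of order $a$ have no zeros in $(0,a]$, see \cite[\S10.21]{dlmf}. As for $\theta$, it increases with $t$, and it stays in $(0,\pi)$ since $\Re W$ is a positive multiple of $w_+$. Moreover, by \eqref{deff} and Lemma \ref{disc}, its value at $x_+$ lies in $[0,\pi/2]$.

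On $(0,\pi/2]$ the sine increases and $\sin\theta/\theta$ decreases. Hence $|\log(\sin\theta/\sin\hat\theta)|\le2\eta$, and $|r_2|\le3\eta$.

Finally, take $\alpha=\beta=0$, $k$ odd and $x=x_*=0$. Then $y=0$ and $z=k\pi/2+\pi/4$, so
$$|r_1|=\frac{|J_0(z)|}{|H_0(z)|}\sim\frac1{8z}=\frac1{4\pi n}\qquad(k\to\infty).$$
Thus the order $1/n$ cannot be improved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} Q.-F. Bai, Y.-T. Li, The Erd\'elyi--Magnus--Nevai and Krasikov conjectures for Jacobi polynomials, arXiv:2608.30304.

\bibitem{BD} W. G. C. Boyd, T. M. Dunster, Uniform asymptotic solutions of a class of second-order linear differential equations having a turning point and a regular singularity, with an application to Legendre functions, SIAM J. Math. Anal. 17 (1986), 422--450.

\bibitem{dunster} T. M. Dunster, Asymptotic approximations for the Jacobi and ultraspherical polynomials, and related functions, Methods Appl. Anal. 6 (1999).

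\bibitem{FLPS} N. Filonov, M. Levitin, I. Polterovich, D. A. Sher, Uniform enclosures for the phase and zeros of Bessel functions and their derivatives, SIAM J. Math. Anal. 56 (2024).

\bibitem{FW} C. L. Frenzen, R. Wong, A uniform asymptotic expansion of the Jacobi polynomials with error bounds, Canad. J. Math. 37 (1985), 979--1007.

\bibitem{gas} M. G. Gasymov, Spectral analysis of a class of second-order non-self-adjoint differential operators, Funct. Anal. Appl. 14 (1980), 11--15.

\bibitem{GST} A. Gil, J. Segura, N. M. Temme, Asymptotic expansions of Jacobi polynomials and of the nodes and weights of Gauss--Jacobi quadrature for large degree and parameters in terms of elementary functions, arXiv:2007.10748.

\bibitem{greil} J. E. Greilhuber, Quadratic cones on which few harmonic functions vanish, arXiv:2407.07039.

\bibitem{HLWW} X.-M. Huang, Y. Lin, X.-S. Wang, R. Wong, Error bounds for the asymptotic expansions of the Jacobi polynomials, arXiv:2508.04520.

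\bibitem{john} I. M. Johnstone, Multivariate analysis and Jacobi ensembles: largest eigenvalue, Tracy--Widom limits and rates of convergence, Ann. Statist. 36 (2008), 2638--2716.

\bibitem{krasup} I. Krasikov, An upper bound on Jacobi polynomials, J. Approx. Theory 149 (2007), 116--130.

\bibitem{krasemn} I. Krasikov, On the Erd\'elyi--Magnus--Nevai conjecture for Jacobi polynomials, Constr. Approx. 28 (2008), 113--125.

\bibitem{kras} I. Krasikov, On approximation of ultraspherical polynomials in the oscillatory region, J. Approx. Theory 222 (2017), 143--156.

\bibitem{Li} Y.-T. Li, The Koornwinder--Kostenko--Teschl conjecture for Jacobi polynomials and the discrete Laguerre phase transition, arXiv:2608.30486.

\bibitem{nehari} Z. Nehari, The Schwarzian derivative and schlicht functions, Bull. Amer. Math. Soc. 55 (1949), 545--551.

\bibitem{nemesB} G. Nemes, The resurgence properties of the large order asymptotics of the Hankel and Bessel functions, arXiv:1309.2209.

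\bibitem{nemesJ} G. Nemes, Large-degree asymptotic expansions for the Jacobi and related functions, arXiv:2411.10942.

\bibitem{dlmf} NIST Digital Library of Mathematical Functions, https://dlmf.nist.gov.

\bibitem{szego} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\bibitem{watson} G. N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
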